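\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\lag{\mathfrak{g}}
\newcommand\bfq{\mathbf{q}}
\newcommand\B{\mathcal{B}}
\newcommand\C{\mathcal{C}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Ad}{Ad}

\title{Darboux Integrability, Solvable Vessiot Groups\\ and the Existence of d'Alembert Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson and Fels reduced the Cauchy problem for a Darboux integrable equation to an equation of Lie type for its Vessiot group $G$, and hence to quadratures when $G$ is solvable. We prove the converse for arbitrary smooth hyperbolic equations in the plane. The Cauchy problem reduces to ordinary differential equations if and only if the equation is Darboux integrable, and to quadratures if and only if, in addition, $G$ is solvable. The least number of quadratures is $\dim G$, and the least depth to which they must be nested is the derived length of $G$. If $G$ is not solvable, as for Liouville's equation, then there is no formula by finitely many integrals, even when the integrands may depend on parameters.
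\end{abstract}

\section{Introduction}

For the wave equation $u_{xy}=0$, with $u=f_1$ and $u_y=f_2$ on the line $y=x$, d'Alembert's formula reads
\[
u(x,y)=f_1(x)+\int_x^y f_2(\xi)\,d\xi .
\]
Anderson and Fels \cite[Theorem~1.1]{AF} extended it to non-linear equations. They proved that if a hyperbolic equation
\begin{equation}\label{PDE}
F(x,y,u,u_x,u_y,u_{xx},u_{xy},u_{yy})=0
\end{equation}
is Darboux integrable, possibly after prolongation, then its Cauchy problem reduces to an equation of Lie type for the Vessiot group $G$. When $G$ is solvable this gives a formula by quadratures. For $u_{xy}=u_xu_y/(u-x)$, for instance, they obtain a formula with one integral nested in another. For Liouville's equation $u_{xy}=e^u$ the group is ${\rm SL}(2,\R)$, and their method gives no integral formula. Their theorem does not say whether another method would give one, or whether equations that are not Darboux integrable can have such formulas. This article answers both questions.

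\begin{Theorem}\label{main1}
Let \eqref{PDE} be any smooth hyperbolic equation in the plane.
\begin{itemize}\itemsep=0pt
\item[$(i)$] Its Cauchy problem reduces to ordinary differential equations on some open set of Cauchy data if and only if the equation, or a prolongation, is Darboux integrable on some open set.
\item[$(ii)$] Its Cauchy problem is solvable by quadratures on some open set of Cauchy data if and only if the equation, or a prolongation, is Darboux integrable on some open set with a solvable Vessiot algebra.
\end{itemize}
\end{Theorem}

The terms are defined in Section~\ref{formulas}. A formula may use arbitrary smooth functions, any finite number of derivatives of the data, and any finite number of evaluation points, which may be determined implicitly. The \emph{order} of a formula is the number of auxiliary functions obtained by integration, and its \emph{depth} is the number of levels of nested integrals. Our second theorem finds the least values of both. Write $\lag^{(0)}=\lag$ and $\lag^{(d+1)}=[\lag^{(d)},\lag^{(d)}]$.

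\begin{Theorem}\label{main2}
Let non-characteristic Cauchy data be given, and suppose that \eqref{PDE} is Darboux integrable, with Vessiot algebra $\lag$, near their jet at a point of the initial curve. Consider formulas that are valid near this point for all nearby data on the same curve.
\begin{itemize}\itemsep=0pt
\item[$(i)$] The least order of a formula by ordinary differential equations is $\dim\lag$.
\item[$(ii)$] There is a formula by nested integrals of depth $d$, with parameters allowed in the integrands, if and only if $\lag^{(d)}=0$.
\end{itemize}
If $\lag$ is solvable, then a single formula by quadratures has both the least order and the least depth.
\end{Theorem}

Both theorems are local. They also hold for systems with scalar principal symbol, such as Toda systems and wave maps, and we prove them in that generality. Integrals with parameters cannot be admitted in Theorem~\ref{main1}; see Example~\ref{KG}.

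The existence of the formulas is due to Anderson and Fels, and the new content is necessity and the lower bounds. Related work \cite{CV,FI,Va} treats particular wave maps and the elliptic analogue of the Vessiot group. We have found no converse to \cite[Theorem~1.1]{AF} in the literature. The classical antecedent of Theorem~\ref{main1}$(i)$ is Goursat's result that equations with an explicit general integral, those of Amp\`ere's first class, yield to Darboux's method \cite{Go}. For scalar equations, Darboux integrability is equivalent to termination of the Laplace sequences of the linearization \cite{AK,JA,SZ}. For systems the Laplace invariants need not be defined \cite{St}, and we use the rank of the Riemann function in their place. Kruglikov \cite{Kr} gives a criterion for integration by quadratures of overdetermined systems with one characteristic, and notes that solvable reduction uses as many levels of integration as the derived length.

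Theorem~\ref{main2}$(ii)$ resembles the solvability criterion of differential Galois theory; see \cite{BM} for equations of Lie type. That theory does not cover arbitrary smooth functions or integrals with parameters. We use instead an infinitesimal form of the commutator argument in Arnold's proof of the Abel--Ruffini theorem \cite{Al}. The link between finite-dimensional realizations and kernels of finite rank, which underlies Section~\ref{necessity}, is familiar in control theory \cite{Br}.

\section{Hyperbolic equations and the Vessiot group}

This section collects the geometric facts that we need. All objects are local and of class $C^\infty$.

\subsection{Characteristic systems}

Let $u$ and $F$ in \eqref{PDE} take values in $\R^m$. We call the equation \emph{hyperbolic} if its principal symbol is an invertible matrix times the product of two independent real linear forms. For $m=1$ this is the usual notion.

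For $k\ge2$ let $M^k$ be the prolonged equation manifold in the space of $k$-jets, with contact system $I^k$, and let $M^\infty$ be the inverse limit. Let $X$ and $Y$ be nowhere zero combinations of the total derivatives, with coefficients on $M^2$, that point in the two characteristic directions. They act on contact forms by Lie differentiation. Put $\theta=du-u_xdx-u_ydy$. The following facts are standard; see \cite{AK} for $m=1$. For every $m$ they follow from the fact that the symbol of $M^k$ is $(\nu_1^k\otimes\R^m)\oplus(\nu_2^k\otimes\R^m)$, where $\nu_1,\nu_2$ are the characteristic covectors.

\begin{itemize}
\item[(H1)] The bracket $[X,Y]$ is a combination of $X$ and $Y$. The components of $\theta$, $X^i\theta$, $Y^i\theta$ ($i\ge1$) are a basis for the contact forms. The linearization of \eqref{PDE} is
\begin{equation}\label{lin}
YX\theta+aX\theta+bY\theta+c\theta=0,
\end{equation}
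where $a,b,c$ are $m\times m$ matrices of functions.

\item[(H2)] The annihilator of $I^k$ is the direct sum of the characteristic distributions $D_X^k$ and $D_Y^k$. The vertical bundle of $M^k$ over the $(k-1)$-jets is a sum $V_X^k\oplus V_Y^k$ of bundles of rank $m$. The distribution $D_Y^k$ is spanned by a frame $V_\alpha$ of $V_Y^k$ and one further vector field $Y_0$. The projection of $Y$ to $M^k$ is $Y_0+\sum w_\alpha V_\alpha$, where the functions $Y^jw_\alpha$ ($j\ge0$) and the coordinates of $M^k$ are independent. For $i\le k$ the forms $X^i\theta$ are semi-basic over $M^k$ and vanish on $V_Y^k$. On $V_X^k$ they vanish for $i<k$ and give a coframe for $i=k$. The same holds with $X$ and $Y$ interchanged.

\item[(H3)] A function killed by both $X$ and $Y$ is locally constant.
\end{itemize}

The equation is \emph{Darboux integrable} on an open subset of $M^k$ if the differentials of the first integrals of $D_Y^k$ span a bundle of constant rank that restricts onto the dual of $D_X^k$, and likewise with $X$ and $Y$ interchanged. By (H3) this agrees with the definition in \cite{AF}.

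\subsection{The quotient representation}

We use the following theorem of Anderson, Fels and Vassiliou \cite[Theorem~1.4]{AFV}, in the form given in \cite[Theorems~4.1, 4.2 and Section~5.2]{AF}.

\begin{Theorem}\label{quot}
Suppose that \eqref{PDE} is Darboux integrable near a point of $M^k$. Then there are manifolds $M_1,M_2$, distributions $\Delta_i$ on $M_i$ without non-constant local first integrals, and a local Lie group $G$, with the following properties. The group acts freely on each $M_i$ and preserves $\Delta_i$, and no non-zero vector of $\Delta_i$ is tangent to an orbit. A neighbourhood of the point is the quotient of $M_1\times M_2$ by the diagonal action. The quotient map $\bfq$ takes $\Delta_1$ and $\Delta_2$ isomorphically onto $D_X^k$ and $D_Y^k$.
\end{Theorem}

The group $G$ is the \emph{Vessiot group} and its Lie algebra $\lag$ is the \emph{Vessiot algebra}.

\subsection{A lemma on control systems}

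Let $Y_0,V_1,\dots,V_m$ be vector fields on a manifold $L$, and let $T$ be a function with $Y_0T=1$ and $V_\alpha T=0$. A \emph{trajectory} with control $w$ is an integral curve of $Y_0+\sum w_\alpha(T)V_\alpha$. Let $\widetilde L=L\times(\R^m)^\infty$, with the product topology, be the space of points and jets $(w^{(j)}_\alpha)$ of controls. For a vector field $Z$ on $L$ that depends on finitely many $w^{(j)}_\alpha$, put
\[
\nabla Z=\Big[Y_0+\sum w^{(0)}_\alpha V_\alpha,\,Z\Big]+\sum w_\alpha^{(j+1)}\frac{\partial Z}{\partial w_\alpha^{(j)}} .
\]
Let $E\subset\ker dT$ be the pointwise span of all $\nabla^jV_\alpha$, $j\ge 0$. The next lemma is a form of the genericity of non-singular controls; compare \cite{So}.

\begin{Lemma}\label{control}
$(i)$ On a dense open subset of $\widetilde L$, the space $E$ is locally independent of the $w^{(j)}_\alpha$, and $E\oplus\langle Y_0\rangle$ is an integrable distribution with the same first integrals as $\{Y_0,V_\alpha\}$.

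$(ii)$ Suppose that $E=\ker dT$ along a trajectory for $T_1\le T\le T_2$. Then every vector of $\ker dT$ at the endpoint is the first variation of the endpoint under a variation of the control supported in $(T_1,T_2)$.
\end{Lemma}

\begin{proof}
$(i)$ The rank of $E$ is locally constant on a dense open set. There $E$ is $\nabla$-invariant and depends locally on finitely many variables, say on $w^{(0)},\dots,w^{(l)}$. Take a frame that depends only on these, and let $Z$ belong to it. Then $\nabla Z$ is affine in $w^{(l+1)}$ and lies in $E$ for an open set of values of $w^{(l+1)}$. Hence $\partial Z/\partial w_\alpha^{(l)}\in E$, so $E$ does not depend on $w^{(l)}$. By induction $E$ is a distribution on $L$.

For a section $Z$ on $L$, we have $[Y_0,Z]+\sum w^{(0)}_\alpha[V_\alpha,Z]\in E$ for an open set of $w^{(0)}$. So $E$ is invariant under $Y_0$ and the $V_\alpha$, and contains all their iterated brackets. It is also spanned by these brackets and the $V_\alpha$. Thus $E\oplus\langle Y_0\rangle$ is the span of the Lie algebra generated by $Y_0$ and the $V_\alpha$.

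$(ii)$ Take a covector that annihilates all these first variations, and transport it along the trajectory by the linearized flow. By variation of constants it annihilates each $V_\alpha$ on $(T_1,T_2)$. By differentiation it annihilates each $\nabla^jV_\alpha$, so it is a multiple of $dT$.
\end{proof}

\section{Formulas for the Cauchy problem}\label{formulas}

We now say what counts as a formula. Cauchy data consist of a curve $y=\kappa(x)$ and the values $f=(f_1,f_2)\in\R^{2m}$ of $u$ and $u_y$ on it. We assume that the data are non-characteristic, and we fix a branch of the second derivatives. The data then determine an integral curve $\gamma$ of $I^k$, and $\gamma(x)$ is a smooth function of $x$ and a finite jet of $(\kappa,f)$ at $x$. We use the $C^\infty$ topology on data. As $(\kappa,f,x_0)$ ranges over an open set, the jets $\gamma(x_0)$ fill an open subset of $M^\infty$. This holds because derivatives of high order at a point can be changed at will by a perturbation that is small in a given $C^l$ norm.

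Put $Q=(x_0,\kappa(x_0))$. The two characteristics through a point $P$ near $Q$ meet the initial curve at $x=s$ and $x=t$, the \emph{feet} of $P$. We use $(s,t)$ as coordinates, labelled so that $X$ and $Y$ are multiples of $\partial_s$ and $\partial_t$. The solution is locally unique, and its value at $P$ depends only on the data between the feet.

Fix $\kappa$ and a compact interval $J$ with $x_0$ and $x_*$ in its interior. Let $p=(p_1,\dots,p_r)$ range over $J^r$. A \emph{local expression} is a smooth function of $p$ and of finitely many derivatives $f^{(j)}(p_i)$. We consider three wider classes of expressions.

\begin{itemize}
\item[(O)] Let $z:J\to\R^n$ solve a system $z'=\varphi(x,j^lf(x),z)$ with $z(x_*)$ a given constant. An expression of \emph{order} $n$ is a smooth function of local expressions and of $z(p_1),\dots,z(p_r)$.

\item[(T)] Let $z:J^r\to\R^n$ solve a completely integrable system $dz=\sum\varphi_i\,dp_i$ with $z(x_*,\dots,x_*)$ a given constant. Here the $\varphi_i$ are smooth functions of $z$ and of local expressions. An expression of \emph{order} $n$ is a smooth function of local expressions and of $z(p)$. The Frobenius systems in the classical method of Darboux \cite{BGH} are of this kind.

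\item[(I)] An expression of \emph{depth} $0$ is a local expression. An expression of depth $d$ is a smooth function of local expressions and of finitely many integrals $\int_{p_i}^{p_j}\Psi(p,q)\,dq$, where $\Psi$ has depth $d-1$ in the variables $(p,q)$. The integrand may depend on all of $p$.
\end{itemize}
After multiplying by cut-off functions, we may assume that the smooth functions which occur are defined everywhere.

A \emph{formula} for $(\kappa,f,x_0)$ consists of expressions $\Xi\in\R^r$ and $U\in\R^m$ from one of these classes, with the following property. For all $\tilde f$ near $f$ and all $(x,y)$ near $Q$, the equation
\begin{equation}\label{formula}
\Xi(p;\tilde f)=(x,y,0,\dots,0)
\end{equation}
has a solution $p$ in the interior of $J^r$, continuous in $(x,y,\tilde f)$, at which $\partial\Xi/\partial p$ is invertible; and $u(x,y)=U(p;\tilde f)$ solves the Cauchy problem with data $(\kappa,\tilde f)$. This covers explicit, parametric and implicit formulas. Fixed limits of integration are obtained by including equations $p_i-{\rm const}=0$ in \eqref{formula}.

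Formulas of class (O) or (T) are formulas \emph{by ordinary differential equations}. Such a formula is \emph{by quadratures} if $z$ splits into blocks $z_1,\dots,z_d$, where the right-hand side of the equation for $z_j$ involves only the earlier blocks. It is then also a formula of class (I) and depth $d$. To see this in case (T), integrate along a broken line parallel to the coordinate axes.

The Cauchy problem \emph{reduces to ordinary differential equations} on a non-empty open set of triples $(\kappa,f,x_0)$ if, for some $n$, each triple has a formula of class (O) or (T) and order $n$. It is \emph{solvable by quadratures} there if these can be taken to be formulas by quadratures. The formula may depend on the triple, and in particular on the initial curve, in any way.

The property of the classes (O) and (T) that matters is that a localized disturbance is transmitted through only $n$ numbers.

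\begin{Lemma}\label{wake}
Let a formula of class {\rm (O)} or {\rm (T)} and order $n$ be given. Let $P$ be near $Q$, and let $p^0$ be the solution of \eqref{formula} for $P$ and $f$. Let $J'\subset J$ be a compact interval that contains neither $x_*$ nor any $p_i^0$. For all $\tilde f$ near $f$ and equal to $f$ outside $J'$, the solution near $P$ has the form $\Phi(x,y,Z(\tilde f))$, where $\Phi$ is a fixed smooth function and $Z(\tilde f)\in\R^n$ depends smoothly on $\tilde f$.
\end{Lemma}

\begin{proof}
Near $p^0$ the local expressions are unchanged. In case (T), the function $z$ therefore solves the unperturbed system near $p^0$, and is determined there by $Z=z(p^0)$. In case (O), let $Z$ be the value of $z$ at the end of $J'$ farther from $x_*$. Then $z$ is unchanged on the side of $J'$ containing $x_*$, and is determined by $Z$ on the other side. In both cases $\Xi$ and $U$ are smooth functions of $(p,Z)$ near $p^0$. Now apply the implicit function theorem to \eqref{formula}.
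\end{proof}

\section{The necessity of Darboux integrability}\label{necessity}

In this section we show that a reduction to ordinary differential equations bounds the rank of the Riemann function, and that such a bound produces first integrals.

Along a solution, a contact form $\omega$ defines a linear differential expression $\omega(v)$ in the solutions $v$ of the linearized equation, with $\theta(v)=v$, $(X\omega)(v)=X(\omega(v))$ and $(Y\omega)(v)=Y(\omega(v))$. In the coordinates $(s,t)$, equation \eqref{lin} becomes
\[
v_{st}+\tilde av_s+\tilde bv_t+\tilde cv=0 ,
\]
and $X+b$ is a multiple of $\partial_s+\tilde b$. Let $R(P;P')$, with $P'=(s',t')$, be the $m\times m$ Riemann function of this equation. See \cite[Chapter~V]{CH}; the construction is the same for matrix coefficients. It is smooth near $(Q;Q)$. It solves the linearized equation in $P$ and the adjoint equation in $P'$, and
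\begin{equation}\label{Rchar}
R(P';P')={\rm Id},\qquad (X+b)R=0\quad\text{on }t=t'.
\end{equation}
If $s<t$ and the Cauchy data of $v$ are supported in $(s,t)$, then Riemann's formula reads
\begin{equation}\label{Riem}
v(P)=\int_s^t\Big(\tfrac12R\,\partial_\nu v-\tfrac12(\partial_\nu R)v+R(\tilde a-\tilde b)v\Big)\Big|_{P'=(x,x)}dx,\qquad \partial_\nu=\partial_{t'}-\partial_{s'} .
\end{equation}
The \emph{Riemann rank} of the solution at $Q$ is the rank of the infinite block matrix $\big(\partial_P^\alpha\partial_{P'}^\beta R(Q;Q)\big)_{\alpha,\beta}$.

\begin{Lemma}\label{rank}
If $(\kappa,f,x_0)$ has a formula of class {\rm (O)} or {\rm (T)} and order $n$, then the Riemann rank at $Q$ is at most $n$.
\end{Lemma}

\begin{proof}
Take $P$ near $Q$ with $s<t$, and take $J'\subset(s,t)$ as in Lemma~\ref{wake}. Variations of $f$ supported in $J'$ give solutions $v$ of the linearized equation whose Cauchy data are arbitrary functions supported in $J'$. By Lemma~\ref{wake}, the Taylor series of these $v$ at $P$ lie in a space $W$ of dimension at most $n$.

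Let $\ell$ be a linear functional of finite order on Taylor series at $P$ that annihilates $W$. By \eqref{Riem}, the function $P'\mapsto\ell R(\cdot\,;P')$ has zero Cauchy data on $J'$. It solves the adjoint equation, so it vanishes to infinite order along $J'$. Hence, for $P'$ on $J'$, the Taylor series at $P$ of every column of every $\partial_{P'}^\beta R$ lies in $W$. All minors of size $n+1$ of $\big(\partial_P^\alpha\partial_{P'}^\beta R(P;P')\big)$ therefore vanish. Now let $P\to Q$, which forces $P'\to Q$.
\end{proof}

Let $\B_i$ be the module spanned by the components of $\theta,X\theta,\dots,X^i\theta$.

\begin{Lemma}\label{module}
Suppose that every point of an open set $O\subset M^\infty$ is the jet of a solution with Riemann rank at most $n$ at that point. Then, locally on a dense open subset of $O$, there is for each $k\ge n$ a $Y$-invariant module $\C_k\subset\B_k$ that contains $m$ forms congruent to the components of $X^k\theta$ modulo $\B_{k-1}$.
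\end{Lemma}

\begin{proof}
By \eqref{Rchar} we have $n\ge1$. Put $\eta=(X+b)\theta$. Then \eqref{lin} says that $(Y+a)\eta=(Yb+ab-c)\theta$. By (H1) and induction, the components of $YX^i\eta$ lie in $\B_{i+1}$. The components of $\theta,\eta,X\eta,\dots,X^{n-1}\eta$ are a basis of $\B_n$. For $\omega\in\B_n$, let $\mu(\omega)$ be the row of coefficients of $\theta$ in this basis. For $\omega\in\B_i$, $i\le n$, we then have
\begin{equation}\label{mu}
Y\omega\equiv\mu(\omega)Y\theta\mod\B_i,\qquad\qquad \omega(R)=\mu(\omega)R\quad\text{on }t=t'.
\end{equation}
The second identity follows from \eqref{Rchar}, because $X$ is tangent to $t=t'$.

Define $\B^0=\B_n$ and $\B^{j+1}=\{\omega\in\B^j: Y\omega\in\B^j\}$. By \eqref{mu} and induction, $\omega\in\B^j$ implies that $Y^i\omega\in\B_n$ for $i\le j$ and that $\mu(Y^i\omega)=0$ for $i<j$. Moreover $\B^{j+1}$ is the kernel of the map $\omega\mapsto\mu(Y^j\omega)$, which is linear over functions on $\B^j$. On a dense open set these maps have locally constant rank. The sequence then stabilizes at a $Y$-invariant bundle $\B$.

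Fix a point of this set, and a solution that has this jet at $Q$ and Riemann rank at most $n$. Let $\omega_Q\in(\B_n)_Q$ lie outside $\B_Q$. Let $j$ be the largest index with $\omega_Q\in\B^j_Q$, and extend $\omega_Q$ to a section $\omega$ of $\B^j$. By \eqref{mu},
\[
Y^i(\omega(R))=\mu(Y^i\omega)R\quad\text{on }t=t',\qquad 0\le i\le j .
\]
This is zero for $i<j$. For $i=j$ it is non-zero at $(Q;Q)$. Hence $\omega(R)=(t-t')^j\rho$ with $\rho(Q;Q)\ne0$, and so $\partial_{t'}^j\omega(R)\neq0$ at $(Q;Q)$. It follows that the linear map
\[
\omega_Q\longmapsto\big(\partial_{t'}^j\,\omega(R)(Q;Q)\big)_{j\ge0}
\]
has kernel contained in $\B_Q$. Its rank is at most the Riemann rank, so $\B$ has codimension at most $n$ in $\B_n$.

The filtration $0=\B_{-1}\subset\B_0\subset\dots\subset\B_n$ has $n+1$ quotients. Hence for some $i\le n$ the module $\B\cap\B_i$ maps onto $\B_i/\B_{i-1}$, after a further restriction to a dense open set on which the ranks are locally constant. This module is $Y$-invariant by \eqref{mu}, since $\mu$ vanishes on $\B$. Let $\C_k$ be spanned by the forms $X^j\omega$ with $\omega\in\B\cap\B_i$ and $j\le k-i$. It is $Y$-invariant by (H1), and it contains the required forms.
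\end{proof}

\begin{Theorem}\label{DI}
Suppose that every triple in a non-empty open set has a formula of class {\rm (O)} or {\rm (T)} and order $n$. Put $k=\max(n,2)+1$. Then \eqref{PDE} is Darboux integrable near each point of a dense open subset of the set of $k$-jets of these data.
\end{Theorem}

\begin{proof}
By Lemma~\ref{rank}, Lemma~\ref{module} applies to the open set of infinite jets of the data. Let $l$ be $k-1$ or $k$. Rescale $Y$ so that $YT=1$ for some linear function $T$ of $x$ and $y$. We apply Lemma~\ref{control} to the frame $Y_0,V_\alpha$ of $D_Y^l$. By (H2), setting $w^{(j)}_\alpha=Y^jw_\alpha$ defines an open map from $M^\infty$ to $\widetilde L$. The conclusion of Lemma~\ref{control}$(i)$ therefore holds on a dense open subset of $M^\infty$.

Every $\omega\in\C_l$ annihilates $Y_0$ and the $V_\alpha$. For a vector field $Z$ on $M^l$ depending on the $w^{(j)}_\alpha$, we consequently have
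\[
Y(\omega(Z))=(Y\omega)(Z)+\omega(\nabla Z).
\]
Since $\C_l$ is $Y$-invariant, induction shows that $\C_l$ annihilates every $\nabla^jV_\alpha$. By Lemma~\ref{control}$(i)$, the module $\C_l$ lies in the span of the differentials of the first integrals of $D_Y^l$, and this span has locally constant rank.

For $l=k$ it follows from (H2) that these differentials restrict onto the dual of $V_X^k$. For $l=k-1$ it follows that $D_Y^{k-1}$ has a first integral $\phi$ with $d\phi\ne0$. The pullback of $\phi$ is a first integral of $D_Y^k$ that is killed by $V_X^k$. By (H3), $X\phi\ne0$ on a dense open set. There the first integrals of $D_Y^k$ restrict onto the dual of all of $D_X^k$. The same argument applies with $X$ and $Y$ interchanged.
\end{proof}

\section{Optimal formulas for Darboux integrable equations}\label{optimal}

Throughout this section $\kappa$ is fixed, and the equation is Darboux integrable near $\gamma(x_0)\in M^k$. We use the notation of Theorem~\ref{quot}.

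\subsection{The formula of Anderson and Fels}

We recall the construction of \cite[Section~5]{AF} and count the integrations in it.

\begin{Lemma}\label{upper}
There is a formula of class {\rm (O)} and order $\dim\lag$. If $\lag^{(d)}=0$, then it can be taken to be a formula by quadratures with $d$ blocks.
\end{Lemma}

\begin{proof}
Choose a local section $\hat\sigma$ of $\bfq$. A lift $\sigma=(\sigma_1,\sigma_2)=\lambda\cdot\hat\sigma(\gamma)$ of $\gamma$, with $\lambda(x)\in G$, is tangent to $\Delta_1\oplus\Delta_2$ exactly when $\lambda$ solves an equation of Lie type
\begin{equation}\label{Lie}
\lambda^{-1}\lambda'=A(x,j^lf(x)).
\end{equation}
Here $A$ is a smooth $\lag$-valued function. Take $\lambda(x_0)=1$. The surface
\begin{equation}\label{surface}
(s,t)\longmapsto\bfq\big(\sigma_1(s),\sigma_2(t)\big)
\end{equation}
is an integral surface of $I^k$ that contains $\gamma$. The data are non-characteristic, so its projection to the plane is a local diffeomorphism. The $(x,y)$-components and $u$-components of \eqref{surface} give $\Xi$ and $U$, with $r=2$ and with $z$ the local coordinates of $\lambda$.

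Suppose that $\lag$ is solvable. Write $\lambda=\lambda_1\exp z_1$, where $z_1$ lies in a fixed complement of $\lag^{(1)}$ and $\lambda_1$ lies in the local subgroup with Lie algebra $\lag^{(1)}$. Reducing \eqref{Lie} modulo $\lag^{(1)}$ shows that $z_1'$ is the component of $A$ in the complement. Then
\[
\lambda_1^{-1}\lambda_1'=\Ad(\exp z_1)\big(A-\exp(-z_1)(\exp z_1)'\big)
\]
is a smooth function of $A$ and $z_1$ with values in $\lag^{(1)}$. Repeating this step gives one block for each quotient $\lag^{(j-1)}/\lag^{(j)}$.
\end{proof}

\subsection{The least order}

Let $\tilde f$ be near $f$ and equal to $f$ outside a small interval $J'$ near $x_0$. Let $\tilde\lambda$ be the solution of \eqref{Lie} for $\tilde f$ that equals $\lambda$ to the left of $J'$. To the right of $J'$ we have $\tilde\lambda=h\lambda$ for a constant $h=h(\tilde f)\in G$. If $\varphi_1,\dots,\varphi_N$ are supported in disjoint intervals, ordered from left to right, then
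\begin{equation}\label{product}
h(f+\varphi_1+\dots+\varphi_N)=h(f+\varphi_1)\cdots h(f+\varphi_N).
\end{equation}
Number the scalar components of $f$ by $i=1,\dots,2m$. Linearizing \eqref{Lie} and integrating by parts gives
\begin{equation}\label{xi}
\delta h=\int\sum_i\xi_i(x)\,\delta f_i(x)\,dx,\qquad
\xi_i=\sum_j\Big(-\frac d{dx}\Big)^j\Big(\Ad(\lambda)\frac{\partial A}{\partial f_i^{(j)}}\Big).
\end{equation}

\begin{Lemma}\label{recover}
If $J'$ lies strictly between the feet $s<t$ of $P$, then $h(\tilde f)$ is a fixed smooth function of the $k$-jet at $P$ of the solution with data $\tilde f$.
\end{Lemma}

\begin{proof}
By \eqref{surface} and uniqueness, this jet is $\bfq(\sigma_1(\tilde s),h\cdot\sigma_2(\tilde t))$ for some $(\tilde s,\tilde t)$ near $(s,t)$. It suffices to show that this is an immersion in $(\tilde s,\tilde t,h)$ at $(s,t,1)$. Write $\zeta_{M_i}$ for the vector field on $M_i$ generated by $\zeta\in\lag$. A vector $(\alpha,\beta,\zeta)$ in the kernel satisfies
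\[
\alpha\sigma_1'=\zeta'_{M_1},\qquad \beta\sigma_2'+\zeta_{M_2}=\zeta'_{M_2}
\]
for some $\zeta'\in\lag$. The actions are free, and the non-zero vectors $\sigma_i'\in\Delta_i$ are not tangent to the orbits. So the first equation gives $\alpha=0$ and $\zeta'=0$, and the second then gives $\beta=0$ and $\zeta=0$.
\end{proof}

\begin{Lemma}\label{span}
After an arbitrarily small change of $f$, with $\kappa$ unchanged, there is an interval $J_0$, arbitrarily close to $x_0$, with the following properties. On every subinterval $J'\subset J_0$ the values of the $\xi_i$ span $\lag$. Every such subinterval contains an interior point $x_1$ at which the derivatives $\xi_i^{(j)}(x_1)$, $j\ge0$, span $\lag$.
\end{Lemma}

\begin{proof}
The distribution $\Delta_i$ descends to $M_i/G$ without loss of rank. We can therefore choose a $G$-invariant function $T_i$ that increases along $\sigma_i$, and a $G$-invariant frame of $\Delta_i$ adapted to $T_i$ as in Lemma~\ref{control}. Then $\sigma_i$, parametrized by $T_i$, is a trajectory. Since $\Delta_i$ has no first integrals, $E=\ker dT_i$ on a dense open set $O_i\subset\widetilde M_i$.

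The points of $M_1\times M_2$ that lie over the initial curve form a hypersurface $S$. The data are non-characteristic, so $S$ is transverse to both $(\sigma_1',0)$ and $(0,\sigma_2')$. It therefore projects submersively to each factor near $\sigma(x_0)$. Hence, by an arbitrarily small change of the initial points and controls, we can replace $\sigma_1,\sigma_2$ by trajectories that pass through a point of $S$ near $\sigma(x_0)$ and have their jets there in $O_1$ and $O_2$. The surface \eqref{surface} for the new trajectories is a solution close to the old one. We replace $f$ by its Cauchy data near $x_0$, using a fixed cut-off function. Let $J_0$ be a small interval around the chosen point, over which both trajectories stay in the sets $O_i$. Over $J_0$ they give the lift $\sigma$ of the new data, up to a translation by $G$. Such a translation only conjugates the $\xi_i$.

Let $J'\subset J_0$ and $\zeta\in\lag$. Since $\zeta_{M_i}\in\ker dT_i$, Lemma~\ref{control}$(ii)$ gives a variation of the control, supported in the interior of the interval corresponding to $J'$, for which $\delta\sigma_i=0$ on the left and $\delta\sigma_i=\zeta_{M_i}$ at the right end. The frame is $G$-invariant, so $\delta\sigma_i=\zeta_{M_i}$ everywhere to the right of the support. The varied surfaces \eqref{surface} are solutions. The vector $(\zeta_{M_1},\zeta_{M_2})$ lies in the kernel of $\bfq_*$, so the first variation $\delta f$ of their Cauchy data is supported in $J'$. The lift $\sigma$ has first variation $0$ on the left and $(\zeta_{M_1},\zeta_{M_2})$ on the right. Thus $\delta h=\zeta$, and the first assertion follows from \eqref{xi}.

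Finally, take a subinterval of $J'$ on which the span of the $\xi_i^{(j)}(x)$ has constant dimension. This family of subspaces is closed under differentiation, so it is constant. It contains all the values of the $\xi_i$ on the subinterval, so it is $\lag$.
\end{proof}

A formula for $(\kappa,f,x_0)$ remains a formula for nearby $f$ and $x_0$. In proving lower bounds we may therefore assume the conclusion of Lemma~\ref{span}. We fix a point $P$ with feet $s<t$ in $J_0$, with parameter $p^0$ in \eqref{formula}. We also fix a compact interval $J'\subset(s,t)$ that avoids $x_*$ and the $p_i^0$.

\begin{Theorem}\label{order}
A formula of class {\rm (O)} or {\rm (T)} has order $n\ge\dim\lag$.
\end{Theorem}

\begin{proof}
By Lemmas~\ref{wake} and~\ref{recover}, $h(\tilde f)$ is a smooth function of $Z(\tilde f)\in\R^n$. By \eqref{xi} and Lemma~\ref{span}, its first variation is onto $\lag$.
\end{proof}

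\subsection{The least depth}

Integrals with parameters can transmit infinitely many numbers, so Lemma~\ref{wake} fails for class (I). We compare higher variations instead. By \eqref{product}, the $N$th variation of $h$ depends on the order in which $N$ disturbances occur along the initial curve. We show that an expression of bounded depth can register only part of this order.

The appropriate measure is the \emph{tree-depth} of a graph \cite[Chapter~6]{NO}. The empty graph has tree-depth $0$. A graph has tree-depth at most $d$ if deleting a suitable vertex from each component leaves a graph of tree-depth at most $d-1$. A bound on tree-depth passes to subgraphs and to disjoint unions. Adding one vertex, with any edges at that vertex, raises the tree-depth by at most one.

Fix $i_1,\dots,i_N\in\{1,\dots,2m\}$, and let $e_i$ be the standard basis of $\R^{2m}$. Let $\psi_1,\dots,\psi_N$ be smooth functions with pairwise disjoint supports in $J$, and put $\tilde f=f+\sum\epsilon_j\psi_je_{i_j}$. For $B\subset\{1,\dots,N\}$, let $\delta_B$ denote $\prod_{j\in B}\partial/\partial\epsilon_j$ evaluated at $\epsilon=0$. A \emph{term} for $B$ is a function of the form
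\begin{equation}\label{term}
\prod_{j\in B\setminus C}\psi_j^{(k_j)}(p_{a_j})\int_{J^C}K(p,\tau)\,\chi(p,\tau)\prod_{j\in C}\psi_j^{(k_j)}(\tau_j)\,d\tau .
\end{equation}
Here $C\subset B$, the kernel $K$ is smooth, and $\chi$ is a product of indicator functions $\one[v<v']$, where $v$ and $v'$ are among the $p_i$ and $\tau_j$. All of these data are independent of the $\psi_j$. The \emph{graph} of the term has vertex set $C$, with an edge $ij$ for each factor $\one[\tau_i<\tau_j]$ of $\chi$.

\begin{Lemma}\label{terms}
Let $\Psi$ be an expression of depth $d$. At points where the $p_i$ are distinct, $\delta_B\Psi$ is a finite sum of terms whose graphs have tree-depth at most $d$.
\end{Lemma}

\begin{proof}
For a local expression this holds with $C=\emptyset$. By the chain rule, $\delta_B$ of a smooth function of several expressions is a sum, over partitions of $B$, of products of variations of these expressions, with coefficients smooth in $p$. A product of terms for disjoint sets is a term, and its graph is the disjoint union of their graphs. It remains to integrate a term in the variables $(p,q)$, of tree-depth at most $d-1$, from $q=p_1$ to $q=p_2$. We multiply $\chi$ by $\one[q<p_2]-\one[q<p_1]$, call the result $\chi_1$, and integrate over $J$.

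Suppose first that one of the factors in front of the integral in \eqref{term} is $\psi_j^{(k_j)}(q)$. If there are two such factors, then the term vanishes, because the supports are disjoint. Otherwise we rename $q$ as $\tau_j$. This adds one vertex to the graph, so the tree-depth is at most $d$.

Suppose next that there is no such factor. As a function of $q$, $\chi_1$ is a step function that vanishes near both ends of $J$. It can jump only where $q$ equals one of the other variables $v$, and these are distinct for almost all $\tau$. If $\widetilde K$ is a primitive of $K$ with respect to $q$, then
\[
\int_JK\chi_1\,dq=-\sum_v\widetilde K\big|_{q=v}\,\big(\chi_1|_{q=v+0}-\chi_1|_{q=v-0}\big).
\]
The summand for $v$ is a sum of smooth kernels times products of indicator functions, and every new indicator function involves $v$. If $v$ is one of the $p_i$, then no edge is added to the graph. If $v=\tau_j$, then all new edges contain $j$, so deleting $j$ leaves a subgraph of the old graph. In either case the tree-depth is at most $d$.
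\end{proof}

\begin{Lemma}\label{kernel}
Let a formula of class {\rm (I)} and depth $d$ be given, and let $\phi$ be a smooth function on $G$. For $\psi_j$ with disjoint supports in $J'$,
\begin{equation}\label{ker}
\delta_{\{1,\dots,N\}}\,\phi(h)=\int_{(J')^N}\Big(\sum_\iota K_\iota(\tau)\chi_\iota(\tau)\Big)\prod_j\psi_j(\tau_j)\,d\tau .
\end{equation}
The sum is finite and independent of the $\psi_j$. Each $K_\iota$ is smooth, and each $\chi_\iota$ is a product of factors $\one[\tau_i<\tau_j]$ whose graph on $\{1,\dots,N\}$ has tree-depth at most $d$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{terms} to a component $\Psi$ of $\Xi$ or $U$, with $p$ near $p^0$. Since $J'$ avoids the $p_i^0$, only terms with $C=B$ survive, and the factors that compare $p_i$ with $\tau_j$ are constant on $J'$. Restrict $p$ to an open set that has $p^0$ in its closure and on which the order of the $p_i$ is fixed. Then $\chi$ does not depend on $p$, and both sides of the resulting identity extend smoothly to $p^0$. We may therefore differentiate it in $p$ and set $p=p^0$. Integration by parts removes the derivatives from the $\psi_j$, since $\chi$ is locally constant near the support of $\prod\psi_j(\tau_j)$. Thus every $\delta_B\partial_p^\alpha\Psi(p^0)$ has the form \eqref{ker}, with vertex set $B$.

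By Lemma~\ref{recover}, $\phi(h)$ is a smooth function of the $k$-jet of $u$ at $P$. Implicit differentiation of \eqref{formula} and the chain rule express $\delta_{\{1,\dots,N\}}\phi(h)$ as a linear combination of products of quantities $\delta_B\partial_p^\alpha\Psi(p^0)$. The coefficients are constant, and in each product the sets $B$ partition $\{1,\dots,N\}$. The graphs of these products are disjoint unions, which proves the lemma.
\end{proof}

Now let $N=2^d$. Define $S_0(\zeta)=\zeta$ and
\[
S_d(\zeta_1,\dots,\zeta_N)=\big[S_{d-1}(\zeta_1,\dots,\zeta_{N/2}),\,S_{d-1}(\zeta_{N/2+1},\dots,\zeta_N)\big].
\]
The values of $S_d$ on $\lag$ span $\lag^{(d)}$. Regard $1,\dots,N$ as the leaves of a complete binary tree of height $d$. Expanding the commutators gives
\begin{equation}\label{Sd}
S_d(\zeta_1,\dots,\zeta_N)=\sum_\pi\varepsilon(\pi)\,\zeta_{\pi(1)}\cdots\zeta_{\pi(N)} .
\end{equation}
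There is one ordering $\pi$ for each choice of a set of internal nodes at which the two subtrees are interchanged, and $\varepsilon(\pi)$ is $-1$ raised to the number of chosen nodes. For a product $\chi$ of factors $\one[\tau_i<\tau_j]$, write $\chi(\pi)$ for its value on the chamber $\tau_{\pi(1)}<\dots<\tau_{\pi(N)}$.

\begin{Lemma}\label{cancel}
If the graph of $\chi$ on $\{1,\dots,2^d\}$ has tree-depth at most $d$, then $\sum_\pi\varepsilon(\pi)\chi(\pi)=0$.
\end{Lemma}

\begin{proof}
Suppose that, at every internal node, some edge of the graph joins a leaf of the left subtree to a leaf of the right subtree. Then the leaves below any node span a connected subgraph. Deleting one vertex from this subgraph leaves one of its two halves intact. By induction, the subgraph below a node of height $j$ has tree-depth at least $j+1$. For the root this contradicts the hypothesis.

Hence there is a node at which no edge joins the two subtrees. Interchanging these subtrees is an involution on the orderings in \eqref{Sd}. It reverses $\varepsilon(\pi)$ and preserves $\chi(\pi)$.
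\end{proof}

\begin{Theorem}\label{depth}
If there is a formula of class {\rm (I)} and depth $d$, then $\lag^{(d)}=0$.
\end{Theorem}

\begin{proof}
Let $N=2^d$, and regard the elements of $\lag$ as left-invariant vector fields on $G$. Take the $\psi_j$ supported in disjoint intervals that occur in the order $\pi$. We compute the left side of \eqref{ker} from \eqref{product} and \eqref{xi}. Since the $\psi_j$ are otherwise arbitrary, this gives
\[
\Big(\xi_{i_{\pi(1)}}(\tau_{\pi(1)})\cdots\xi_{i_{\pi(N)}}(\tau_{\pi(N)})\,\phi\Big)(1)=\sum_\iota K_\iota(\tau)\chi_\iota(\pi)
\]
on the chamber of $\pi$. Both sides are smooth on all of $(J')^N$.

Let $x_1\in J'$ be as in Lemma~\ref{span}. The point $(x_1,\dots,x_1)$ lies in the closure of every chamber, so the two sides have the same Taylor series there. Apply $\partial_{\tau_1}^{j_1}\cdots\partial_{\tau_N}^{j_N}$ at this point, and put $\zeta_l=\xi_{i_l}^{(j_l)}(x_1)$. We obtain
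\[
\big(\zeta_{\pi(1)}\cdots\zeta_{\pi(N)}\,\phi\big)(1)=\sum_\iota c_\iota\chi_\iota(\pi),
\]
where the constants $c_\iota$ do not depend on $\pi$. Multiply by $\varepsilon(\pi)$ and sum. By \eqref{Sd} and Lemma~\ref{cancel}, $\big(S_d(\zeta_1,\dots,\zeta_N)\phi\big)(1)=0$. The function $\phi$ is arbitrary, so $S_d(\zeta_1,\dots,\zeta_N)=0$. The indices $i_l$ and $j_l$ are also arbitrary, so each $\zeta_l$ ranges over a spanning set of $\lag$. Since $S_d$ is multilinear, $\lag^{(d)}=0$.
\end{proof}

The two theorems of the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{main2}]
Lemma~\ref{upper} provides the formulas. Theorems~\ref{order} and~\ref{depth} give the lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
If the equation is Darboux integrable near a point of $M^k$, then Lemma~\ref{upper} applies to every triple whose jet is close to that point. This proves sufficiency in $(i)$ and $(ii)$. Necessity in $(i)$ is Theorem~\ref{DI}.

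Suppose that the Cauchy problem is solvable by quadratures on an open set of triples. By Theorem~\ref{DI}, the equation is Darboux integrable near the jet of some triple in this set. The formula for that triple is also of class (I), with some finite depth $d$. By Theorem~\ref{depth}, the Vessiot algebra there satisfies $\lag^{(d)}=0$.
\end{proof}

\begin{Remark}
The results concern formulas that hold for an open set of data. Special data may still be integrable by quadratures when $\lag$ is not solvable. We have not treated the decomposable systems with more than two independent variables that are discussed in \cite[Section~5.2]{AF}.
\end{Remark}

\section{Examples}

\begin{Example}
The equation $u_{xy}=u_xu_y/(u-x)$ has the two-dimensional non-abelian Vessiot algebra \cite[Example~6.1]{AF}. The formula given there uses the two quadratures
\[
z_1(x)=\int_0^x\frac{g(\xi)}{\xi-f(\xi)}\,d\xi,\qquad z_2(x)=\int_0^xe^{z_1(\xi)}\,d\xi ,
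\]
where $f$ and $g$ are the values of $u$ and $u_x$ on $y=x$. By Theorem~\ref{main2}, neither quadrature can be dropped. Nor can the nested integral be replaced by single integrals, whatever smooth kernels are used.

The equation $3u_{xx}u_{yy}^3+1=0$ has Vessiot group $\R^3$ \cite[Example~6.2]{AF}. It needs exactly three quadratures, and none of them need be nested.
\end{Example}

\begin{Example}
Liouville's equation $u_{xy}=e^u$ has Vessiot algebra $\mathfrak{sl}(2,\R)$ \cite[Appendix~A]{AF}. Its Cauchy problem therefore has no formula by nested integrals of any depth, on any non-characteristic curve and near any data. This is so although its general solution can be written without integrals. The least order of a formula by ordinary differential equations is three.

The wave map system of \cite{Va} has Vessiot algebra $\mathfrak{sl}(2,\R)\oplus\R$. The Riccati equation to which its Cauchy problem is reduced there cannot be replaced by nested integrals either.
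\end{Example}

\begin{Example}\label{KG}
For $u_{xy}=u$ the Riemann function is
\[
R=\sum_{j\ge0}\frac{(x-x')^j(y-y')^j}{(j!)^2}.
\]
It is unchanged by reparametrizing the characteristic coordinates, and its rank is infinite. By Lemma~\ref{rank} there is no formula by ordinary differential equations, and by Lemma~\ref{upper} the equation is nowhere Darboux integrable. Yet Riemann's method gives a formula of class (I) and depth one. So Theorem~\ref{main1} would be false if integrals with parameters were counted as quadratures.

For the sine-Gordon equation $u_{xy}=\sin u$, each determinant $\det\big(\partial_x^i\partial_{y'}^jR(Q;Q)\big)_{0\le i,j\le n}$ is a real analytic function of a finite jet of $u$. At $u=0$ it equals the corresponding determinant for $u_{xy}=u$, which is not zero. It is therefore non-zero on a dense set of jets. By Lemma~\ref{rank}, the Cauchy problem does not reduce to ordinary differential equations on any open set of data.
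\end{Example}

\end{document}
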